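\documentclass[english]{scrartcl}

\usepackage[a4paper,margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Sys}{\operatorname{Sys}}

\title{Local Approximations of Trajectories of Control-Affine Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Suttner's convergence theorem for control-affine systems with highly oscillatory inputs. The theorem allows Lie brackets of any order, a drift, and nonsmooth time-varying vector fields on a manifold. It bounds the approximation error by a small multiple of a prescribed function of the initial state. We differentiate one Lipschitz function almost everywhere and pass to trajectories by Fubini's theorem. The bracket form of the limit system follows from one identity in the free associative algebra. We also prove the companion theorem for output feedback by a single induction. Both results are obtained under their original hypotheses.
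\end{abstract}

\section{Introduction}
Consider a sequence of control-affine systems
\[
\Sigma^j\colon\qquad \dot x \ = \ f^j(t,x) \ := \ f_0(t,x)+\sum_{i=1}^m u_i^j(t)\,f_i(t,x)
\]
on a smooth manifold $M$. If the inputs $u^j_i$ become large and oscillate rapidly in a suitable way, then the trajectories approach those of an extended system
\[
\Sigma^\infty\colon\qquad \dot x \ = \ f^\infty(t,x) \ := \ f_0(t,x)+\sum_{0<|I|\le r}\frac{v_I(t)}{|I|}\,[f_I](t,x),
\]
in which the $[f_I]$ are iterated Lie brackets of $f_1,\ldots,f_m$. This effect was analyzed by Kurzweil and Jarn\'{\i}k~\cite{KJ} and by Sussmann and Liu~\cite{SL,Liu}. If the convergence is uniform in the initial condition, then it transfers stability properties from $\Sigma^\infty$ to $\Sigma^j$; see~\cite{MA}. This is the basis of the Lie bracket approach to extremum seeking~\cite{Duerr}.

The main result of Suttner's paper \cite[Theorem~5.8]{Suttner} provides such uniform convergence for every order~$r$. The error is at most $\varepsilon\,b(x_0)$, where $x_0$ is the initial state and $b$ is a function that dominates certain Lie derivatives. Since $b$ may vanish on a target set, the estimate is strong enough to transfer exponential stability. A second result \cite[Theorem~5.11]{Suttner} verifies the hypotheses for output feedback with nonsmooth gains such as $\sqrt{y}\sin(\log y)$. The proof of the first result combines a pointwise chain rule for nonsmooth functions, $r$ integrations by parts, an algebraic theorem quoted from~\cite{Liu}, and Gronwall's inequality. The proof of the second takes ten lemmas, and involves Fa\`a di Bruno's formula, a fibration theorem, and an expansion over increasing trees.

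The approach to output optimization is developed further in the dissertation~\cite{Thesis}, whose proofs we have not compared with ours. For brackets of two vector fields in $\R^n$, a global estimate with error proportional to $\|x_0\|$ is given in~\cite{WGE}. Second-order averaging of periodic systems is treated by near-identity transformations in~\cite{AP} and, for nonsmooth systems, in~\cite{AES}. The relation between higher-order averaging and Lie bracket approximations is studied in~\cite{PE}.

The present paper proves both of Suttner's theorems using only textbook facts. There are three simplifications.
\begin{enumerate}[label=(\roman*)]
\item We add a small correction to the coordinates and differentiate the result once, at almost every point of $\R\times M$. Almost every trajectory meets the exceptional null set only at a null set of times. Hence the ordinary chain rule suffices, and there is no iterated integral expansion.
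\item The algebraic theorem from~\cite{Liu} is proved by differentiating one expression, from whose derivative the large inputs cancel. No structure theory of free Lie algebras is needed.
\item For output feedback, we do not compute the iterated Lie derivatives. We show that they remain in a class of functions defined by simple growth bounds.
\end{enumerate}

Several ingredients are known. The correction in (i) is a near-identity transformation in the sense of classical averaging~\cite{SVM}, although we never invert it. It is the sum of the boundary terms in~\cite{Suttner}, and the differential form of that expansion is noted in \cite[Remark~5.6]{Suttner} in connection with~\cite{MPS}. The Fubini argument is a standard device for Lipschitz flows. The expression in (ii) is suggested by von Waldenfels' description of the Dynkin operator as a logarithmic derivative; see~\cite{Reutenauer,EGP}. The bounds in (iii) imitate symbol classes and start, as in~\cite{Suttner}, from Glaeser's inequality~\cite{Glaeser}. Our contribution is the resulting proof.

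Section~\ref{sec:algebra} contains the algebraic identity, and Section~\ref{sec:fields} the Fubini argument. In Section~\ref{sec:conv}, we state both theorems and prove the main one. The appendix treats output feedback and checks that nonsmooth brackets expand in the usual way.

\section{Algebraic preliminaries}\label{sec:algebra}
Fix positive integers $m,r$. For a multi-index $I=(i_1,\ldots,i_\ell)$ with entries in $\{1,\ldots,m\}$, we write $|I|:=\ell$ and $iI:=(i,i_1,\ldots,i_\ell)$. Given noncommuting indeterminates $X_1,\ldots,X_m$, let
\[
X_I:=X_{i_1}\cdots X_{i_\ell},\qquad [X_I]:=[X_{i_1},[X_{i_2},\ldots[X_{i_{\ell-1}},X_{i_\ell}]\ldots]].
\]
We compute with real polynomials in the $X_i$ modulo monomials of degree greater than $r$. In this finite-dimensional algebra, every element with constant term $1$ is invertible. A \emph{polynomial input} is a map $\bv=\sum_{0<|I|\le r}v_IX_I$ with bounded measurable coefficients $v_I\colon\R\to\R$. An \emph{ordinary input} is a polynomial input of the form $\bu=\sum_iu_iX_i$.

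\begin{definition}[{\cite[Definition~2.4]{Suttner}}]\label{def:GD}
Ordinary inputs $\bu^j$ \emph{GD($r$)-converge uniformly} to a polynomial input $\bv$ if there are polynomial inputs $\bv^j$ and locally absolutely continuous maps $S^j=\sum_{0\le|I|\le r}W^j_IX_I$ with $W^j_\emptyset=1$ such that, almost everywhere,
\begin{equation}\label{eq:GD}
\dot S^j=\bv^j-\bu^jS^j,\qquad\text{that is,}\qquad \dot W^j_{iI}=v^j_{iI}-u^j_iW^j_I\quad(0\le|I|<r),
\end{equation}
and such that
\[
\eta_j \ := \ \sup_{t\in\R}\Big(\sum_{0<|I|\le r}\big(|v^j_I-v_I|+|W^j_I|\big)+\sum_{i=1}^m\sum_{|I|=r}|u^j_iW^j_I|\Big) \ \longrightarrow \ 0 .
\]
\end{definition}
The map $S^j-1$ is called a generalized difference in~\cite{Liu,Suttner}. The following statement is due to Liu~\cite{Liu}. We give a direct proof.

\begin{lemma}\label{lem:algebra}
In the situation of Definition~\ref{def:GD}, we have $\bv=\sum_{0<|I|\le r}\frac{v_I}{|I|}[X_I]$ almost everywhere.
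\end{lemma}
\begin{proof}
Define linear maps $N,D$ by $NX_I:=|I|X_I$, $DX_I:=[X_I]$, and $N1:=D1:=0$. Both preserve degrees, so it suffices to show $D\bv=N\bv$. If $\bu$ is homogeneous of degree one and $S$ has constant term $1$, then
\[
N(\bu S)=\bu S+\bu\,NS,\qquad D(\bu S)=\bu+\bu\,DS-(DS)\,\bu .
\]
Write $S,\bu$ for $S^j,\bu^j$, and define $Q=Q^j$ by $SQ=(DS)S-NS$. Differentiating this equation and using~\eqref{eq:GD}, we get
\begin{align*}
S\dot Q+\bv^jQ-\bu SQ
&=\big(D\bv^j-\bu-\bu\,DS+(DS)\bu\big)S+(DS)(\bv^j-\bu S)-N\bv^j+\bu S+\bu\,NS\\
&=(D\bv^j)S+(DS)\bv^j-N\bv^j-\bu SQ .
\end{align*}
The input $\bu$ cancels, which leaves
\[
\dot Q \ = \ S^{-1}\big((D\bv^j)S+(DS)\bv^j-N\bv^j-\bv^jQ\big).
\]
As $j\to\infty$, we have $S\to1$ and $\bv^j\to\bv$ uniformly. Hence $Q\to0$ uniformly, while the right-hand side tends uniformly to $D\bv-N\bv$. The integral of $D\bv-N\bv$ over every compact interval is therefore zero.
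\end{proof}

\section{Time-varying functions and their derivatives along flows}\label{sec:fields}
A \emph{time-varying function} on $M$ is a function $\beta\colon\R\times M\to\R$. For a function $b\ge0$ on $M$, we write $\beta=O(b)$ if every point has a neighborhood $V$ such that $|\beta(t,x)|\le c\,b(x)$ on $\R\times V$ for some constant $c$. We say that $\beta$ is of \emph{class L} if $\beta=O(1)$, if $\beta$ is measurable in $t$, and if every point has a chart in which $\beta(t,\cdot)$ is Lipschitz with a constant independent of $t$. A time-varying vector field $g$ is of class L if $g\alpha$ is of class L for every $\alpha\in C^\infty(M)$. Null sets are defined by means of charts.

By Carath\'eodory's theorem, a vector field $g$ of class L has a unique maximal flow $\Phi(t,t_0,x)$, and solutions can be continued as long as they stay in a compact set. By Gronwall's inequality, the maps $\Phi(t,t_0,\cdot)$ and their inverses $\Phi(t_0,t,\cdot)$ are locally Lipschitz. As in~\cite{Suttner}, the \emph{Lie derivative} of $\beta$ along $g$ is
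\[
(g\beta)(t,x) \ := \ \frac{\dd}{\dd s}\Big|_{s=0}\beta\big(t,\Phi(t+s,t,x)\big)
\]
wherever this derivative exists. It obeys the product rule. In a chart, $\Phi(t+s,t,x)=x+\int_t^{t+s}g(\sigma,x)\,\dd\sigma+o(s)$. This is $x+s\,g(t,x)+o(s)$ at every $(t,x)$ if $g$ is continuous, and at almost every $(t,x)$ in general, by Lebesgue's differentiation theorem. For $\beta$ locally Lipschitz on $\R\times M$, we conclude the following.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $g$ is continuous on $\R\times M$, then $(g\beta)(t,x)$ is the two-sided directional derivative of $\beta(t,\cdot)$ at $x$ in the direction $g(t,x)$. One exists if and only if the other does.
\item\label{L2} For every $g$ of class L, we have $g\beta=\dd_x\beta(g)$ almost everywhere on $\R\times M$, by Rademacher's theorem.
\end{enumerate}
The next lemma turns an estimate that holds almost everywhere into an estimate along every trajectory.

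\begin{lemma}\label{lem:fubini}
Let $g$ be a vector field of class L, let $z\colon\R\times M\to\R^n$ be locally Lipschitz, let $F\colon\R\times M\to\R^n$ have components of class L, and let $a$ be a continuous function on $M$. Suppose that $V\subseteq M$ is open and that
\[
\|\partial_tz+\dd_xz(g)-F\| \ \le \ a\qquad\text{almost everywhere on }\R\times V.
\]
Then every integral curve $\gamma\colon[t_0,t]\to V$ of $g$ satisfies
\[
\Big\|z(t,\gamma(t))-z(t_0,\gamma(t_0))-\int_{t_0}^tF(s,\gamma(s))\,\dd s\Big\| \ \le \ \int_{t_0}^ta(\gamma(s))\,\dd s .
\]
\end{lemma}
\begin{proof}
Let $\mathcal N\subseteq\R\times V$ be a Borel null set outside of which $z$ is differentiable and the assumed inequality holds. For $x$ near $\gamma(t_0)$, the curve $\gamma_x:=\Phi(\cdot,t_0,x)$ stays in $V$ on $[t_0,t]$. For almost every $s$, the slice of $\mathcal N$ at time $s$ is null. So is its preimage under $x\mapsto\gamma_x(s)$, since this map has a locally Lipschitz inverse. By Fubini's theorem, almost every $x$ therefore satisfies $(s,\gamma_x(s))\notin\mathcal N$ for almost every $s$. For such $x$, the ordinary chain rule applies to the absolutely continuous map $s\mapsto z(s,\gamma_x(s))$ and gives the assertion for $\gamma_x$. Now let $x\to\gamma(t_0)$.
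\end{proof}

\section{Convergence results}\label{sec:conv}
\subsection{The class of systems}
We write $f_\emptyset\alpha:=\alpha$ and $f_{iI}\alpha:=f_i(f_I\alpha)$ for iterated Lie derivatives along $f_1,\ldots,f_m$.

\begin{definition}[{\cite[Definition~5.1]{Suttner}}]\label{def:Sys}
A tuple $(f_0,\ldots,f_m)$ of time-varying vector fields belongs to $\Sys(M;m,r)$ if the following holds for every $\alpha\in C^\infty(M)$.
\begin{enumerate}[label=(\roman*)]
\item $f_0\alpha$ is of class L.
\item For $0<|I|\le r$, $f_I\alpha$ exists and is of class L, and $\partial_tf_I\alpha$ exists, is continuous on $\R\times M$, and is $O(1)$.
\item For $|I|=r+1$, $f_I\alpha$ exists, is measurable in $t$ and continuous in $x$, and is $O(1)$.
\end{enumerate}
\end{definition}
In particular, $f_I\alpha$ is locally Lipschitz on $\R\times M$ for $|I|\le r$. The iterated brackets are defined by $[f_{(i)}]:=f_i$ and $[f_{iI}]\alpha:=f_i([f_I]\alpha)-[f_I](f_i\alpha)$. They expand as in the smooth case.

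\begin{lemma}\label{lem:brackets}
Let $(f_0,\ldots,f_m)\in\Sys(M;m,r)$ and $0<|I|\le r$. Then $[f_I]$ exists, and $[f_I]\alpha$ is obtained from the polynomial $[X_I]$ by replacing each monomial $X_J$ by $f_J\alpha$.
\end{lemma}
This fact is used without proof in~\cite{Suttner}. For completeness, we check it in Appendix~\ref{app:brackets}. It shows that $f^\infty$ is of class L, as is each $f^j$.

\subsection{The open-loop result}
From now on, $\pi\colon M\to\tilde M$ is a smooth proper surjective submersion, and $\tilde d$ is a \emph{locally Euclidean} distance function on $\tilde M$. This means that every point has a chart in which $\tilde d$ lies between two positive multiples of the Euclidean distance. We put $d(x,x'):=\tilde d(\pi(x),\pi(x'))$. A vector field $g$ is \emph{$\pi$-related} to a vector field $\tilde g$ on $\tilde M$ if $\mathrm T_x\pi\,(g(t,x))=\tilde g(t,\pi(x))$ for all $(t,x)$. If $\tilde g=0$, then $g$ is \emph{tangent to the fibers}.

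\begin{theorem}[{\cite[Theorem~5.8]{Suttner}}]\label{thm:main}
Let $(f_0,\ldots,f_m)\in\Sys(M;m,r)$. Suppose that $(\bu^j)_j$ GD($r$)-converges uniformly to $\bv$ and that $f^\infty$ is $\pi$-related to a time-varying vector field on $\tilde M$. Let $b\ge0$ be locally Lipschitz and constant on the fibers of $\pi$. Suppose that
\begin{equation}\label{eq:hyp}
f_0\alpha,\quad f_i\alpha,\quad f_if_I\alpha,\quad \partial_tf_I\alpha,\quad f_0f_I\alpha\qquad\text{are }O(b)
\end{equation}
for $1\le i\le m$, $0<|I|\le r$, and every $\alpha\in C^\infty(M)$ that is constant on the fibers. The last of these bounds is only required almost everywhere.

Then, for every compact $K\subseteq M$ and every $T>0$, there are $C>0$ and $j_0$ with the following property. If $j\ge j_0$, $t_0\in\R$, and $y\colon[t_0,t_0+T]\to K$ solves $\Sigma^\infty$ with $y(t_0)=x_0$, then the solution $x$ of $\Sigma^j$ with $x(t_0)=x_0$ exists on $[t_0,t_0+T]$ and satisfies
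\[
d(x(t),y(t)) \ \le \ C\,\eta_j\,b(x_0)\qquad\text{for all }t\in[t_0,t_0+T].
\]
\end{theorem}
Since $\eta_j\to0$, the conclusion includes convergence in $K$ with respect to $(d,b)$ in the sense of \cite[Definition~4.6]{Suttner}.

\begin{proof}
\emph{Step 1: Coordinates.} Let $\tilde K'$ be a compact neighborhood of $\pi(K)$, and let $V$ be the interior of the compact set $K':=\pi^{-1}(\tilde K')$. Choose a smooth map $\iota\colon\tilde M\to\R^n$ that embeds a neighborhood of $\tilde K'$, and put $\alpha:=\iota\circ\pi$ and $F:=f^\infty\alpha$. Both $b$ and $F$ are constant on the fibers. Composing with local sections of $\pi$ shows that they descend to functions of class L on $\tilde M$. On the compact set $\tilde K'$, local Lipschitz bounds for these functions and for $\tilde d$ give global ones. Together with~\eqref{eq:hyp}, this yields $L>0$ such that
\begin{equation}\label{eq:Lip}
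\begin{gathered}
d(x,x')+|b(x)-b(x')|+\|F(t,x)-F(t,x')\| \ \le \ L\,\|\alpha(x)-\alpha(x')\|,\\
\|F(t,x)\| \ \le \ L\,b(x)
\end{gathered}
\end{equation}
for all $t\in\R$ and $x,x'\in K'$. The compact sets $\alpha(K)$ and $\alpha(K'\setminus V)$ are disjoint, so they are at least some $\delta>0$ apart.

\emph{Step 2: One differentiation.} Define the locally Lipschitz map
\[
z \ := \ \sum_{0\le|I|\le r}W^j_I\,f_I\alpha .
\]
By~\ref{L2}, we have almost everywhere
\[
\partial_tz+\dd_xz(f^j) \ = \ \sum_{0<|I|\le r}\dot W^j_I\,f_I\alpha+\sum_{0\le|I|\le r}W^j_I\,(\partial_t+f_0)f_I\alpha+\sum_{i=1}^m\sum_{0\le|I|\le r}u^j_iW^j_I\,f_{iI}\alpha .
\]
By~\eqref{eq:GD}, the first sum and the terms with $|I|<r$ in the last sum add up to $\sum_{0<|I|\le r}v^j_If_I\alpha$. By Lemmas~\ref{lem:algebra} and~\ref{lem:brackets}, we have $F=f_0\alpha+\sum_{0<|I|\le r}v_If_I\alpha$ almost everywhere. Hence
\[
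\partial_tz+\dd_xz(f^j)-F \ = \ \sum_{0<|I|\le r}\Big((v^j_I-v_I)f_I\alpha+W^j_I\,(\partial_t+f_0)f_I\alpha\Big)+\sum_{i=1}^m\sum_{|I|=r}u^j_iW^j_I\,f_{iI}\alpha .
\]
Each term is the product of a coefficient bounded by $\eta_j$ and a function that is $O(b)$. Thus there is a constant $c$, independent of $j$, such that the right-hand side has norm at most $c\eta_jb$ almost everywhere on $\R\times V$, and such that $\|z-\alpha\|\le c\eta_jb$ on $\R\times V$. Put $\varepsilon_j:=(2+T)c\eta_j$. As long as $t\le t_0+T$ and the solution $x$ stays in $V$, Lemma~\ref{lem:fubini} gives
\begin{equation}\label{eq:approx}
\Big\|\alpha(x(t))-\alpha(x_0)-\int_{t_0}^tF(s,x(s))\,\dd s\Big\| \ \le \ \varepsilon_j\max_{s\in[t_0,t]}b(x(s)).
\end{equation}

\emph{Step 3: Comparison.} With $y$ in place of $x$, the left-hand side of~\eqref{eq:approx} is zero. By~\eqref{eq:Lip}, it follows that $b(y(t))\le b(x_0)+L^2\int_{t_0}^tb(y(s))\,\dd s$, and therefore $b(y(t))\le\mathrm e^{L^2T}b(x_0)$. Let
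\[
\Delta(t):=\max_{s\in[t_0,t]}\|\alpha(x(s))-\alpha(y(s))\|.
\]
Since $b(x(s))\le b(y(s))+L\Delta(t)$ for $s\le t$, estimates~\eqref{eq:Lip} and~\eqref{eq:approx} imply
\[
\Delta(t) \ \le \ \varepsilon_j\big(\mathrm e^{L^2T}b(x_0)+L\Delta(t)\big)+L\int_{t_0}^t\Delta(s)\,\dd s .
\]
If $L\varepsilon_j\le1/2$, then Gronwall's inequality gives
\[
\Delta(t) \ \le \ 2\,\mathrm e^{(L^2+2L)T}\,\varepsilon_j\,b(x_0).
\]
Choose $j_0$ such that, for $j\ge j_0$, we have $L\varepsilon_j\le1/2$ and this bound is at most $\delta/2$ for all $x_0\in K$. Then $x$ cannot reach $K'\setminus V$ during $[t_0,t_0+T]$. It therefore stays in $K'$ and exists on the whole interval. The assertion follows from $d(x(t),y(t))\le L\Delta(t)$.
\end{proof}

\subsection{The result for output feedback}
Let $r\ge2$ and $(e_0,\ldots,e_m)\in\Sys(M;m,r)$. Let the output $\psi\ge0$ be a $C^r$ function on $M$ that is constant on the fibers of $\pi$, and let $h_1,\ldots,h_m\colon\R\to\R$ be continuous. The feedback $u^j_i(t)\,h_i(\psi(x))$ leads to the system $\Sigma^j$ with
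\[
f_0:=e_0,\qquad f_i:=(h_i\circ\psi)\,e_i\quad(1\le i\le m).
\]

\begin{theorem}[{\cite[Theorem~5.11]{Suttner}}]\label{thm:output}
Suppose that each index $i\in\{1,\ldots,m\}$ is of one of the following types.
\begin{enumerate}[label=(\arabic*)]
\item $e_i$ is tangent to the fibers, and $h_i=1$ on $(0,\infty)$.
\item $h_i$ is $C^r$ on $(0,\infty)$, and $s^{\nu-1/2}h_i^{(\nu)}(s)$ is bounded as $s\downarrow0$ for $\nu=0,\ldots,r$.
\end{enumerate}
Then $(f_0,\ldots,f_m)\in\Sys(M;m,r)$. Suppose also that $(\bu^j)_j$ GD($r$)-converges uniformly to $\bv$ and that $f^\infty$ is $\pi$-related to a time-varying vector field on $\tilde M$. Then the conclusion of Theorem~\ref{thm:main} holds
\begin{enumerate}[label=(\alph*)]
\item with $b=1$;
\item with $b=\sqrt\psi$, if $e_0$ is tangent to the fibers or if $e_0\alpha=O(\sqrt\psi)$ for every $\alpha\in C^\infty(M)$.
\end{enumerate}
\end{theorem}
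The proof is in Appendix~\ref{app:output}.

\begin{remark}
The stability results in \cite[Corollaries~5.10, 6.3, and~6.6]{Suttner} are deduced there from these two theorems by the method of~\cite{MA}. That deduction is unaffected, and we do not repeat it.
\end{remark}

\appendix
\section{Proofs}
\subsection{Proof of Theorem~\ref{thm:output}}\label{app:output}
We verify Definition~\ref{def:Sys} and the hypotheses on $b$ in Theorem~\ref{thm:main}. These are local conditions. We work in a chart $x=(p,q)$ in which $\pi(p,q)=p$, where $p$ and $q$ range over balls whose closures lie in a larger chart of the same kind. Then $\rho:=\sqrt\psi$ is a bounded function of $p$ alone. Let $Z$ be its zero set. For $0\le k\le r$, let $\mathcal S_k$ consist of the functions $A(p)$ that vanish on $Z$, are $C^k$ outside $Z$, and satisfy there
\[
|\partial^\kappa A| \ \le \ C\rho^{1-|\kappa|}\qquad(|\kappa|\le k)
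\]
for some constant $C$. Here $\kappa$ is a multi-index for partial derivatives in $p$. Clearly $\mathcal S_k\subseteq\mathcal S_{k-1}$. These classes have three further properties.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} \emph{If $h$ is as in (2), then $h\circ\psi\in\mathcal S_r$. In particular, $\rho\in\mathcal S_r$.}

For a fixed small $s>0$, Taylor's formula gives $0\le\psi(p-s\nabla\psi(p))\le\psi(p)-\frac s2\|\nabla\psi(p)\|^2$. This is Glaeser's inequality $\|\nabla\psi\|\le C\rho$. The higher derivatives of $\psi$ are bounded, so $|\partial^\kappa\psi|\le C\rho^{2-|\kappa|}$ outside $Z$ for $1\le|\kappa|\le r$. By the chain rule, $\partial^\kappa(h\circ\psi)$ is a sum of terms $h^{(\nu)}(\psi)\,\partial^{\kappa_1}\psi\cdots\partial^{\kappa_\nu}\psi$ with $\kappa_1+\cdots+\kappa_\nu=\kappa$. Each term is bounded by a multiple of $\rho^{1-2\nu}\rho^{2\nu-|\kappa|}$. Finally, $h(0)=0$ by continuity.

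\item\label{S2} \emph{If $k\ge1$ and $H,A\in\mathcal S_k$, then $HA$ and $H\,\partial A/\partial p_\mu$, extended by zero to $Z$, belong to $\mathcal S_{k-1}$.}

This is Leibniz's rule.

\item\label{S3} \emph{Functions in $\mathcal S_0$ are continuous, and functions in $\mathcal S_1$ are Lipschitz.}

Continuity at points of $Z$ follows from $|A|\le C\rho$. If $A\in\mathcal S_1$, then its gradient is bounded outside $Z$. Apply the mean value theorem on a segment, after removing the part between its first and last points in $Z$, if there are any.
\end{enumerate}

Let $\mathcal B_\ell$ be the algebra generated by the functions $e_J\theta$ with $0<|J|\le\ell$ and $\theta\in C^\infty(M)$. Its elements have the regularity stated in Definition~\ref{def:Sys}(ii) if $\ell\le r$, and in (iii) if $\ell=r+1$. By the product rule, $e_i\mathcal B_\ell\subseteq\mathcal B_{\ell+1}$ for $\ell\le r$. Put $\chi_I:=1$ if all entries of $I$ are of type (1), and $\chi_I:=0$ otherwise. We claim that, for $\alpha\in C^\infty(M)$ and $1\le\ell=|I|\le r+1$, the function $f_I\alpha$ exists everywhere and is a finite sum
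\begin{equation}\label{eq:form}
f_I\alpha \ = \ \chi_I\,e_I\alpha+\sum_\lambda A_\lambda B_\lambda,\qquad A_\lambda\in\mathcal S_{r+1-\ell},\quad B_\lambda\in\mathcal B_\ell .
\end{equation}
For $\ell=1$, this follows from~\ref{S1}. Hence each $f_i$ with $i\ge1$ is continuous and of class L, so~\ref{L1} applies to it. Now assume~\eqref{eq:form} for some $\ell\le r$, and apply $f_i$ to each term. All factors are locally Lipschitz by~\ref{S3}. If $i$ is of type (1), then $f_i=e_i$, and functions of $p$ are constant along its integral curves. Thus
\[
f_i(e_I\alpha)=e_{iI}\alpha,\qquad f_i(AB)=A\,e_iB .
\]
If $i$ is of type (2) and $H:=h_i\circ\psi$, then
\[
f_i(e_I\alpha)=H\,e_{iI}\alpha,\qquad f_i(AB)=(HA)\,e_iB+\sum_\mu\Big(H\frac{\partial A}{\partial p_\mu}\Big)\big((e_ip_\mu)\,B\big).
\]
Outside $Z$, these identities follow from~\ref{L1} and the product rule. On $Z$, both sides vanish because $f_i$ does. In either case, \ref{S1} and~\ref{S2} give~\eqref{eq:form} for $iI$, which proves the claim.

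The $A_\lambda$ do not depend on $t$. Hence~\eqref{eq:form} and~\ref{S3} show that $(f_0,\ldots,f_m)\in\Sys(M;m,r)$. They also show that $\rho$ is an admissible function $b$, since $\rho\in\mathcal S_1$.

It remains to check~\eqref{eq:hyp}. If $\alpha$ is constant on the fibers, then $\chi_Ie_I\alpha=0$. So $f_I\alpha=\sum A_\lambda B_\lambda$ is $O(\rho)$ for $0<|I|\le r+1$, and $\partial_tf_I\alpha=\sum A_\lambda\,\partial_tB_\lambda$ is $O(\rho)$ for $0<|I|\le r$. In particular, these functions are $O(1)$. For the drift, let $0<|I|\le r$. By~\ref{L2}, we have $f_0f_I\alpha=\dd_x(f_I\alpha)(f_0)$ almost everywhere. This is $O(1)$, which proves (a), and it is $O(\rho)$ if the components of $f_0$ are $O(\rho)$. Finally, if $f_0$ is tangent to the fibers, then $f_0\alpha=0$, and $f_0f_I\alpha=\sum A_\lambda\,f_0B_\lambda$ is $O(\rho)$ almost everywhere. This proves (b).\qed

\subsection{Proof of Lemma~\ref{lem:brackets}}\label{app:brackets}
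Let $P_I$ be the operator obtained by substituting the $f_i$ into $[X_I]$, so that $P_{iI}=f_iP_I-P_If_i$. The product rule passes to commutators. Hence $\alpha\mapsto P_I\alpha$ defines a vector field $g_I$, which is continuous and of class L. To obtain $g_I=[f_I]$ by induction, it suffices to show that $g_I\beta=P_I\beta$ whenever $\beta=f_J\alpha$ and $|I|+|J|\le r$.

Fix $t$ and a chart. We first show by induction on $|I|$ that $P_I\beta=\dd_x\beta(g_I)$ for almost every $x$. For $|I|=1$, this is~\ref{L1} and Rademacher's theorem. For the step from $I$ to $iI$, write $f:=f_i$, $g:=g_I$, and $w:=g'f-f'g$, where the primes denote Jacobians, defined almost everywhere. For every smooth compactly supported $\varphi$,
\[
\int\varphi\,P_{iI}\beta\,\dd x \ = \ \int\big(\dd_x\beta(f)\operatorname{div}(\varphi g)-\dd_x\beta(g)\operatorname{div}(\varphi f)\big)\,\dd x \ = \ \int\varphi\,\dd_x\beta(w)\,\dd x .
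\]
The first equality uses the induction hypothesis for $\beta$ and $f_i\beta$, and integration by parts for Lipschitz functions. The second holds for smooth $\beta$ by integration by parts. It involves only first derivatives of $\beta$, so it extends to Lipschitz $\beta$ by mollification. Thus $P_{iI}\beta=\dd_x\beta(w)$ almost everywhere. Taking coordinate functions for $\beta$ shows that $w=g_{iI}$ almost everywhere, which completes the step.

Now apply Lemma~\ref{lem:fubini} to the autonomous field $g_I(t,\cdot)$, with $z=\beta(t,\cdot)$, $F=(P_I\beta)(t,\cdot)$, and $a=0$. Since $F$ is continuous, it is the derivative of $z$ along every integral curve of this field. By~\ref{L1}, we get $g_I\beta=P_I\beta$ at every point.\qed

\begin{thebibliography}{99}

\bibitem{AES}
H.~Abdelfattah, S.~A. Eisa, and P.~Stechlinski.
Nonsmooth high-order averaging theory with application to extremum seeking optimization and control.
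arXiv:2606.00969, 2026.

\bibitem{AP}
M.~Abdelgalil and J.~Poveda.
Initialization-free Lie-bracket extremum seeking in $\R^n$.
arXiv:2401.11319, 2024.

\bibitem{Duerr}
H.-B. D\"urr, M.~S. Stankovi\'c, C.~Ebenbauer, and K.~H. Johansson.
Lie bracket approximation of extremum seeking systems.
\emph{Automatica}, 49(6):1538--1552, 2013.

\bibitem{EGP}
K.~Ebrahimi-Fard, J.~M. Gracia-Bond\'{\i}a, and F.~Patras.
A Lie theoretic approach to renormalization.
arXiv:hep-th/0609035, 2006.

\bibitem{Glaeser}
G.~Glaeser.
Racine carr\'ee d'une fonction diff\'erentiable.
\emph{Annales de l'Institut Fourier}, 13(2):203--210, 1963.

\bibitem{KJ}
J.~Kurzweil and J.~Jarn\'{\i}k.
Iterated Lie brackets in limit processes in ordinary differential equations.
\emph{Results in Mathematics}, 14(1--2):125--137, 1988.

\bibitem{Liu}
W.~Liu.
Averaging theorems for highly oscillatory differential equations and iterated Lie brackets.
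\emph{SIAM Journal on Control and Optimization}, 35(6):1989--2020, 1997.

\bibitem{MA}
L.~Moreau and D.~Aeyels.
Trajectory-based local approximations of ordinary differential equations.
\emph{SIAM Journal on Control and Optimization}, 41(6):1922--1945, 2003.

\bibitem{MPS}
P.~Morin, J.-B. Pomet, and C.~Samson.
Design of homogeneous time-varying stabilizing control laws for driftless controllable systems via oscillatory approximation of Lie brackets in closed loop.
\emph{SIAM Journal on Control and Optimization}, 38(1):22--49, 1999.

\bibitem{PE}
S.~Pokhrel and S.~A. Eisa.
Higher-order Lie bracket approximation and averaging of control-affine systems with application to extremum seeking.
arXiv:2310.07092, 2023.

\bibitem{Reutenauer}
C.~Reutenauer.
\emph{Free Lie Algebras}.
Clarendon Press, 1993.

\bibitem{SVM}
J.~A. Sanders, F.~Verhulst, and J.~Murdock.
\emph{Averaging Methods in Nonlinear Dynamical Systems}.
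Springer, second edition, 2007.

\bibitem{SL}
H.~J. Sussmann and W.~Liu.
Limits of highly oscillatory controls and the approximation of general paths by admissible trajectories.
In \emph{Proceedings of the 30th IEEE Conference on Decision and Control}, pages 437--442, 1991.

\bibitem{Suttner}
R.~Suttner.
Stabilization of control-affine systems by local approximations of trajectories.
arXiv:1805.05991, 2018.

\bibitem{Thesis}
R.~Suttner.
\emph{Output Optimization by Lie Bracket Approximations}.
Dissertation, Universit\"at W\"urzburg, 2020.

\bibitem{WGE}
M.~Weber, B.~Gharesifard, and C.~Ebenbauer.
Inferring global exponential stability properties using Lie-bracket approximations.
arXiv:2409.03871, 2024.

\end{thebibliography}
\end{document}
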